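\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}
\usepackage{parskip}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Expect}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}_n}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\Indc}{\mathbf{1}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\cyc}{cyc}
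\DeclareMathOperator{\FixE}{FixE}

\begin{document}

\title{A Short Proof of the Sharp Detection Threshold\\ for Multiple Unlabeled Gaussian Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider testing whether $m\geq2$ complete graphs with Gaussian edge weights are independent, or have pairwise edge correlation $\rho$ after an unknown relabeling of their $n$ vertices. Ameen and Hajek~\cite{AH} proved that, for fixed $m$, detection has a sharp threshold at $\rho^2=(8/m)(\log n)/n$. This paper gives a short, self-contained proof of their theorem. In the converse, the likelihood ratio is truncated by $\binom m2+1$ inequalities, each verified by Chebyshev's inequality. A Chernoff bound then gives an exponent that is linear in the numbers of fixed points, and Jensen's inequality reduces the average over alignments to an average over one random permutation. A variant of the last step also gives the second-order term of the threshold.
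\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:introduction}

Networks measured on the same population often come without a common labeling of their vertices. This happens with anonymized social networks~\cite{NS} and with protein interaction networks of different species~\cite{SXB}. Deciding whether such networks are related is a hypothesis testing problem in which the vertex correspondence is a hidden parameter.

In the Gaussian version of the problem, there are $m$ complete graphs on $n$ vertices with standard normal edge weights. Either the graphs are independent, or corresponding edges have pairwise correlation $\rho$ under a uniformly random alignment. For fixed $m$, Ameen and Hajek~\cite{AH} showed that the two cases become distinguishable at
\[
    \rho_\star^2=\frac8m\cdot\frac{\log n}{n}.
\]
This value has a simple meaning. If the alignment were known, the Kullback--Leibler divergence between the hypotheses would be about $\binom m2\binom n2\rho^2/2$. The threshold is where this divergence reaches the entropy $(m-1)\log n!$ of the alignment. A union bound shows that detection is possible above that point. The difficult half is the converse, and the purpose of this paper is to prove it by a short argument.

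\subsection{Related literature}\label{sec:related-work}

\paragraph{Correlation detection.}
Wu, Xu, and Yu~\cite{WXY} found the threshold for $m=2$. Their converse is a second moment calculation, conditioned on the behavior of every large vertex subset. The converse in~\cite{AH} extends this conditioning to $m$ graphs, and is to our knowledge the only earlier proof for general $m$. Reducing to two graphs with the help of a genie~\cite{AHlast} is simpler, but gives the constant $4/(m-1)$ in place of $8/m$.

\paragraph{Graph alignment.}
Vassaux and Massouli\'e~\cite{VM} showed that $\rho_\star$ is also the threshold for recovering the alignment. They bound the number of alignments with given pairwise overlaps by averaging over spanning trees on the set of graphs, and~\cite{AH} relies on this bound. Our inequality~\eqref{eq:stars} is an elementary form of the same averaging idea that uses only stars.

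\paragraph{Conditional second moments.}
Our truncation is modeled on the noise conditioning of Perry, Wein, and Bandeira~\cite{PWB} for spiked tensors; see also~\cite{BMVVX}. Conditioning on one inner product replaces an overlap $q$ by $q/(1+q)$ in the exponent of the second moment. Niles-Weed and Zadik~\cite{NZ} compared this exponent with the entropy of the prior to obtain sharp thresholds in additive Gaussian models, including sparse PCA. Here the signal lies in the covariance, and we apply the device to each pair of graphs with its own weight.

\subsection{Contributions}\label{sec:contributions}

We prove both theorems of~\cite{AH} under their original hypotheses, without using any result from the papers above. The converse is still a truncated second moment calculation, but it is simpler in three ways.

First, the truncation involves no vertex subsets. It asks only that the log-likelihood ratio and the $\binom m2$ aligned inner products be typical. The second moment contains two truncation events, of which~\cite{AH} keeps one. We keep both, and bound the probability of their intersection by the Chernoff estimate that also proves achievability. This replaces the fourth-order expansion of a tilted determinant in~\cite{AH}.

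Second, the resulting exponent is linear in the vertex overlaps. Its average therefore follows from Jensen's inequality and the generating function of the number of fixed points of one permutation. There is no need to count alignments with prescribed overlaps or to optimize over the overlaps.

Third, this estimate is used only on an event of probability $\exp(-\Omega(n/\log^3n))$, so errors of order $n^{2/3}$ in the exponent are harmless. Off that event we drop the truncation, and the only fact needed about cycles is that a uniform permutation satisfies $\Expect\,2^{\#\text{cycles}}=n+1$.

\paragraph{Organization.}
The model is defined in \cref{sec:problem} and the theorems are stated in \cref{sec:results}. Achievability is proved in \cref{sec:achievability} and the converse in \cref{sec:converse}. Appendix~\ref{app:standard} proves two standard lemmas. Appendix~\ref{app:second-order} proves a refinement that the rest of the paper does not use.

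\section{Problem Formulation}\label{sec:problem}

Let $m\geq2$ be fixed, let $\En$ be the set of two-element subsets of $[n]$, and put $N=\binom n2$. The observation is $X=(X^k_e)_{k\in[m],\,e\in\En}\in\R^{mN}$. Permutations in the symmetric group $\Sn$ act on $\En$ through the endpoints of the edges.

The \emph{null law} $\Q$ is the standard Gaussian law on $\R^{mN}$. An \emph{alignment} is a tuple $\pi=(\pi_1,\ldots,\pi_m)\in\Sn^m$. Given $\rho\in[0,1)$, let $\P_\pi$ be the law under which the vectors
\[
    \big(X^1_{\pi_1(e)},\ldots,X^m_{\pi_m(e)}\big),\qquad e\in\En,
\]
are independent and centered Gaussian, with unit variances and pairwise correlations $\rho$. The \emph{planted law} is the mixture $\P=\Expect_\pi\P_\pi$ over a uniform alignment. Replacing every $\pi_k$ by $\pi_k\pi_1^{-1}$ does not change $\P_\pi$. Hence this is the model of~\cite{AH}, where $\pi_1=\Id$.

\paragraph{Additional notation.}
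For $\gamma\in\Sn$, let $\fix(\gamma)$, $\cyc(\gamma)$ and $\FixE(\gamma)$ be its numbers of fixed points, of cycles (fixed points included), and of fixed edges. Let $R(\gamma)$ be the $N\times N$ matrix that sends the basis vector indexed by $e$ to the one indexed by $\gamma(e)$. Thus $R(\gamma\gamma')=R(\gamma)R(\gamma')$ and $\Tr R(\gamma)=\FixE(\gamma)$.

Let $K_\pi$ be the $mN\times mN$ matrix whose $(k,\ell)$ block is $R(\pi_k\pi_\ell^{-1})$ for $k\neq\ell$ and zero for $k=\ell$. It is symmetric with $m-1$ ones in each row, so its operator norm satisfies $\norm{K_\pi}\leq m-1$. Moreover, $\P_\pi=\mathcal N(0,I+\rho K_\pi)$.

Throughout, $n$ is sufficiently large and
\[
    \Delta\coloneqq n^{2/3}.
\]
Asymptotic estimates are uniform over alignments, and their constants may depend on $m$ and on the fixed parameters in the theorems. Sums over $k<\ell$ range over pairs in $[m]$.

\paragraph{Detection.}
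A test achieves \emph{strong detection} if the sum of its two error probabilities is $o(1)$, and \emph{weak detection} if that sum is $1-\Omega(1)$. The smallest possible sum is $1-\TV(\P,\Q)$.

\section{Main Results}\label{sec:results}

Define the aligned inner products and their sum by
\[
    T^{k\ell}_\pi\coloneqq\sum_{e\in\En}X^k_{\pi_k(e)}X^\ell_{\pi_\ell(e)},
    \qquad
    T_\pi\coloneqq\sum_{k<\ell}T^{k\ell}_\pi=\tfrac12X^\top K_\pi X .
\]
As in~\cite{AH}, the test statistic is $T\coloneqq\max_\pi T_\pi$. The maximum may be restricted to the $(n!)^{m-1}$ alignments with $\pi_1=\Id$. The next two theorems are the main results of~\cite{AH}.

\medskip

\begin{theorem}[Achievability]\label{thm:positive}
If $\rho^2\geq\frac8m\cdot\frac{\log n}{n-1}$, then $\P(T<\tau)+\Q(T\geq\tau)=o(1)$ for a suitable threshold $\tau$.
\end{theorem}

\medskip

\begin{theorem}[Converse]\label{thm:negative}
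If $\rho^2\leq\frac{8(1-\eta)}m\cdot\frac{\log n}{n}$ for a fixed $\eta\in(0,1)$, then $\TV(\P,\Q)\to0$. Hence no test achieves weak detection.
\end{theorem}

The lemmas used to prove these theorems are accurate enough to distinguish $\log n!$ from $n\log n$. This gives the following refinement, which we have not seen stated before, even for $m=2$.

\medskip

\begin{theorem}[Second-order term]\label{thm:second}
Fix $\eps\in(0,1)$. If $\rho^2\geq\frac8m\cdot\frac{\log n-1+\eps}{n-1}$, then thresholding $T$ achieves strong detection. If $\rho^2\leq\frac8m\cdot\frac{\log n-1-\eps}{n-1}$, then $\TV(\P,\Q)\to0$.
\end{theorem}

\section{Achievability of detection}\label{sec:achievability}

The proof follows the union bound of~\cite{WXY,AH}. It uses the following standard expansions, which are proved in Appendix~\ref{app:standard} and are needed again in the converse.

\medskip

\begin{lemma}\label{lem:gaussian}
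Let $M$ and $B$ be real $mN\times mN$ matrices.
\begin{enumerate}[label=$\mathrm{(\alph*)}$]
\item If $\norm M\leq1/2$, then $-\log\det(I-M)=\Tr M+\frac12\Tr(M^2)+O(N\norm M^3)$.
\item Suppose that $B$ is symmetric, $\Tr B=0$ and $\norm B\leq2m$, and put $S=\frac12X^\top BX$. If $t^2=O(\frac{\log n}{n})$, then
\[
    \log\Expect_\Q\big[e^{tS}\big]=-\tfrac12\log\det(I-tB)=\tfrac{t^2}2\,\Expect_\Q[S^2]+o(\Delta).
\]
\end{enumerate}
\end{lemma}

The monomials $X^k_eX^\ell_f$ with $k<\ell$ are orthonormal under $\Q$, so $\Expect_\Q[T_\pi^2]=\binom m2N$. To prove \cref{thm:positive}, set
\[
    \rho_0^2=\frac8m\cdot\frac{\log n}{n-1},\qquad
    \kappa_0=\binom m2\frac{N\rho_0^2}2=(m-1)\,n\log n,\qquad
    \tau=\frac{2\kappa_0-\Delta}{\rho_0}.
\]

\paragraph{Type-II error.}
Under $\P_\pi$, the variable $T_\pi$ is a sum of $N$ independent terms with mean $\binom m2\rho$ and variance $O(1)$. Since $\rho\geq\rho_0$, the mean of $\rho_0T_\pi$ is at least $2\kappa_0$, and its variance is $O(n\log n)=o(\Delta^2)$. Chebyshev's inequality gives $\P_\pi(T<\tau)\leq\P_\pi(T_\pi<\tau)=o(1)$.

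\paragraph{Type-I error.}
By \cref{lem:gaussian}(b), $\Expect_\Q[e^{\rho_0T_\pi}]=e^{\kappa_0+o(\Delta)}$. Markov's inequality and a union bound give
\begin{equation}\label{eq:typeI}
    \Q(T\geq\tau)\leq(n!)^{m-1}e^{-\kappa_0+O(\Delta)}.
\end{equation}
Since $n!=n^ne^{-n+O(\log n)}$, the right-hand side is $e^{-(m-1)n+O(\Delta)}=o(1)$. This proves \cref{thm:positive}.

\section{Impossibility of detection}\label{sec:converse}

\Cref{sec:truncation} reduces \cref{thm:negative} to bounding the mean of a function $H$ of two alignments. \Cref{sec:fixed,sec:cycles} give two pointwise bounds on $H$, and \cref{sec:final} averages them. Until that last step we assume only that $\rho^2=O(\frac{\log n}n)$. Put
\[
    h\coloneqq\frac{N\rho^2}2,\qquad\kappa\coloneqq\binom m2h .
\]

\subsection{Truncating the likelihood ratio}\label{sec:truncation}

Let $L_\pi=d\P_\pi/d\Q$, so that $L=\Expect_\pi L_\pi$ is the likelihood ratio of $\P$ to $\Q$. Define the event
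\[
    A_\pi\coloneqq\big\{\log L_\pi\leq\kappa+\Delta\big\}\cap\bigcap_{k<\ell}\big\{\rho\,T^{k\ell}_\pi\geq2h-\Delta\big\}.
\]

\begin{lemma}\label{lem:typical}
$\P_\pi(A_\pi)=1-o(1)$.
\end{lemma}

\begin{proof}
Under $\P_\pi$, the variable $\rho T^{k\ell}_\pi$ has mean $2h$ and variance $O(h)$. Also $X=(I+\rho K_\pi)^{1/2}g$ for a standard Gaussian vector $g$, and therefore
\[
    \log L_\pi=\tfrac12\big(|X|^2-|g|^2\big)-\tfrac12\log\det(I+\rho K_\pi)
    =\tfrac\rho2\,g^\top K_\pi g+\kappa+o(\Delta),
\]
by \cref{lem:gaussian}(b) with $B=K_\pi$ and $t=-\rho$. The quadratic form on the right is distributed as $\rho T_\pi$ is under $\Q$, so it has mean zero and variance $2\kappa$. All these variances are $O(n\log n)=o(\Delta^2)$, and Chebyshev's inequality applies.
\end{proof}

Let $L'\coloneqq\Expect_\pi[L_\pi\Indc_{A_\pi}]$. Then $L'\leq L$, and $\Expect_\Q L'=1-o(1)$ by \cref{lem:typical}. Hence
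\[
    2\TV(\P,\Q)=\Expect_\Q|L-1|\leq\Expect_\Q[L-L']+\sqrt{\Expect_\Q[(L'-1)^2]}
\]
tends to zero provided that $\Expect_\Q[(L')^2]\leq1+o(1)$. From now on, $\pi$ and $\tpi$ are independent uniform alignments, and $\Expect$ and $\Prob$ refer to their joint law. Since $\Expect_\Q[(L')^2]=\Expect H$ for
\[
    H\coloneqq\Expect_\Q\big[L_\pi L_{\tpi}\,\Indc_{A_\pi\cap A_{\tpi}}\big],
\]
it suffices to prove that
\begin{equation}\label{eq:goal}
    \Expect H\leq1+o(1).
\end{equation}

The permutations $\sigma_k\coloneqq\pi_k^{-1}\tpi_k$, $k\in[m]$, are independent and uniform. For $k\neq\ell$ write
\[
    \sigma_{k\ell}\coloneqq\sigma_\ell\sigma_k^{-1},\qquad
    d_{k\ell}\coloneqq\fix(\sigma_{k\ell})=d_{\ell k},\qquad
    x_{k\ell}\coloneqq d_{k\ell}/n .
\]
We need the following classical facts, also proved in Appendix~\ref{app:standard}.

\medskip

\begin{lemma}\label{lem:perm}
\begin{enumerate}[label=$\mathrm{(\alph*)}$]
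\item Every $\gamma\in\Sn$ satisfies $\FixE(\gamma)\leq N\big(\frac{\fix(\gamma)}n\big)^2+\frac n2$ and $\FixE(\gamma)\leq\FixE(\gamma^2)\leq4\cyc(\gamma)^2$.
\item If $\gamma$ is uniform on $\Sn$, then $\Expect\,2^{\cyc(\gamma)}=n+1$, and $\Expect\,\lambda^{\fix(\gamma)}\leq e^{\lambda}$ for all $\lambda\geq1$.
\end{enumerate}
\end{lemma}

\subsection{A bound in terms of fixed points}\label{sec:fixed}

The next lemma is the main step, and the only bound on $H$ that uses the truncation.

\medskip

\begin{lemma}\label{lem:fixed}
For all $\pi$ and $\tpi$,
\[
    \log H\;\leq\;h\sum_{k<\ell}\frac{2x_{k\ell}^2}{1+x_{k\ell}^2}+O(\Delta)
    \;\leq\;\frac hn\sum_{k<\ell}d_{k\ell}+O(\Delta).
\]
\end{lemma}

\begin{proof}
Set
\[
    a_{k\ell}=\frac1{1+x_{k\ell}^2},\qquad
    a=\sum_{k<\ell}a_{k\ell},\qquad
    S=\sum_{k<\ell}a_{k\ell}\big(T^{k\ell}_\pi+T^{k\ell}_{\tpi}\big).
\]
On $A_\pi\cap A_{\tpi}$ we have $L_\pi L_{\tpi}\leq e^{2\kappa+2\Delta}$ and $\rho S\geq4ha-m^2\Delta$. Therefore
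\begin{equation}\label{eq:chernoff}
    H\leq e^{2\kappa-4ha+O(\Delta)}\;\Expect_\Q\big[e^{\rho S}\big].
\end{equation}
The matrix of $S$ is $K_\pi+K_{\tpi}$ with its blocks scaled by the weights $a_{k\ell}\in[0,1]$. It has zero diagonal and row sums at most $2(m-1)$, so \cref{lem:gaussian}(b) applies.

The monomial of $T^{k\ell}_\pi$ indexed by $e$ equals the monomial of $T^{k\ell}_{\tpi}$ indexed by $f$ exactly when $e=\sigma_k(f)=\sigma_\ell(f)$. The two sums thus have $\FixE(\sigma_{k\ell})$ monomials in common. Orthonormality and \cref{lem:perm}(a) give
\[
    \frac{\rho^2}2\,\Expect_\Q[S^2]
    =\rho^2\sum_{k<\ell}a_{k\ell}^2\big(N+\FixE(\sigma_{k\ell})\big)
    \leq\rho^2\sum_{k<\ell}a_{k\ell}^2\Big(N(1+x_{k\ell}^2)+\frac n2\Big)
    =2ha+O(\log n).
\]
Substituting in~\eqref{eq:chernoff},
\[
    \log H\leq2\kappa-2ha+O(\Delta)=2h\sum_{k<\ell}(1-a_{k\ell})+O(\Delta).
\]
This is the first inequality. The second follows from $2x\leq1+x^2$.
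\end{proof}

\subsection{A bound in terms of cycles}\label{sec:cycles}

For typical pairs of alignments the error $O(\Delta)$ is too large, and we use the exact untruncated formula instead. The determinant identity below is standard; see, e.g.,~\cite{CMW}. The two traces, and the observation that each of their terms involves a uniform permutation or the square of one, appear in~\cite{AH}.

\medskip

\begin{lemma}\label{lem:cycles}
There is a function $Z=Z(\pi,\tpi)\geq0$ such that
\[
    \Expect\,2^Z=O(n)\qquad\text{and}\qquad\log H\leq O(\rho^2Z^2)+o(1).
\]
\end{lemma}

\begin{proof}
Write $\Sigma=I+\rho K_\pi$, $\widetilde\Sigma=I+\rho K_{\tpi}$ and $J=K_\pi K_{\tpi}$. The matrix $\Sigma^{-1}+\widetilde\Sigma^{-1}-I$ is positive definite because $\rho\to0$. Gaussian integration gives
\[
    H\leq\Expect_\Q[L_\pi L_{\tpi}]
    =\det\big(\Sigma\,(\Sigma^{-1}+\widetilde\Sigma^{-1}-I)\,\widetilde\Sigma\big)^{-1/2}
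    =\det(I-\rho^2J)^{-1/2}.
\]
Since $N\rho^6=o(1)$, \cref{lem:gaussian}(a) yields
\begin{equation}\label{eq:two-traces}
    \log H\leq\frac{\rho^2}2\Tr J+\frac{\rho^4}4\Tr(J^2)+o(1).
\end{equation}
The $(i,k)$ block of $J$ is $\sum_{j\notin\{i,k\}}R(\pi_i\,\sigma_j\sigma_k^{-1}\,\pi_k^{-1})$. As $\FixE$ is invariant under conjugation,
\[
    \Tr J=\sum_{j\neq k}\FixE\big(\sigma_j\sigma_k^{-1}\big),
    \qquad
    \Tr(J^2)=\sum_{i,k}\ \sum_{j,\ell\notin\{i,k\}}\FixE\big(\sigma_j\sigma_k^{-1}\sigma_\ell\sigma_i^{-1}\big).
\]
Each $\sigma_j\sigma_k^{-1}$ is uniform. If $i=k$ and $j=\ell$, the product of four factors is the square of $\sigma_j\sigma_k^{-1}$. Otherwise some index occurs exactly once in that product, which is then uniform.

So there is a list $\mathcal W$ of $O(1)$ uniformly distributed permutations such that every term of either trace is $\FixE(\gamma)$ or $\FixE(\gamma^2)$ with $\gamma\in\mathcal W$. Let $Z=\max_{\gamma\in\mathcal W}\cyc(\gamma)$. By \cref{lem:perm}, both traces in~\eqref{eq:two-traces} are $O(Z^2)$, and $\Expect\,2^Z\leq|\mathcal W|\,(n+1)$.
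\end{proof}

\subsection{Finishing the proof}\label{sec:final}

Assume the hypothesis of \cref{thm:negative}. We prove~\eqref{eq:goal} by comparing $Z$ with $z\coloneqq n/\log^3n$.

\paragraph{Few cycles.}
If $Z\leq z$, then $\rho^2Z^2=O(Z/\log^2n)$. \Cref{lem:cycles} then gives $H\leq(1+o(1))\,2^{\theta Z}$ for a deterministic $\theta=O(1/\log^2n)$ with $0\leq\theta\leq1$. By Jensen's inequality,
\begin{equation}\label{eq:few}
    \Expect\big[H\,\Indc_{\{Z\leq z\}}\big]\leq(1+o(1))\big(\Expect\,2^Z\big)^\theta=1+o(1).
\end{equation}

\paragraph{Many cycles.}
Markov's inequality gives $\Prob(Z>z)=O(n2^{-z})$. By H\"older's inequality, for any $p>1$,
\begin{equation}\label{eq:holder}
    \Expect\big[H\,\Indc_{\{Z>z\}}\big]\leq\big(\Expect H^p\big)^{1/p}\exp\Big\{-\Big(1-\frac1p\Big)\,\Omega\Big(\frac n{\log^3n}\Big)\Big\}.
\end{equation}
A crude bound on $\Expect H^p$ will therefore suffice. For fixed $k$, the $m-1$ permutations $\sigma_{k\ell}$ with $\ell\neq k$ are independent and uniform, as one sees by conditioning on $\sigma_k$. Each pair $\{k,\ell\}$ belongs to two of these $m$ stars. Hence, for any function $G$ and a uniform $\gamma\in\Sn$, convexity of the exponential gives
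\begin{equation}\label{eq:stars}
    \Expect\exp\Big\{\frac2m\sum_{k<\ell}G(d_{k\ell})\Big\}
    \leq\frac1m\sum_{k=1}^m\Expect\exp\Big\{\sum_{\ell\neq k}G(d_{k\ell})\Big\}
    =\Big(\Expect\,e^{G(\fix(\gamma))}\Big)^{m-1}.
\end{equation}
Take $p=1+\eta$ and $\lambda=n^{1-\eta^2}$. The hypothesis on $\rho$ implies
\[
    \frac{ph}n=\frac{p\,(n-1)\rho^2}4\leq\frac2m\,(1-\eta^2)\log n=\frac2m\log\lambda .
\]
Now apply \cref{lem:fixed}, then~\eqref{eq:stars} with $G(d)=d\log\lambda$, and then \cref{lem:perm}(b):
\[
    \Expect H^p\leq e^{O(\Delta)}\big(\Expect\,\lambda^{\fix(\gamma)}\big)^{m-1}
    \leq\exp\big\{O(n^{2/3})+(m-1)\,n^{1-\eta^2}\big\}.
\]
The last exponent is $o(n/\log^3n)$, so the right-hand side of~\eqref{eq:holder} tends to zero. Together with~\eqref{eq:few}, this proves~\eqref{eq:goal} and hence \cref{thm:negative}. \qed

\appendix

\section{Supplementary proofs}\label{app:standard}

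\subsection{Proof of~\texorpdfstring{\Cref{lem:gaussian}}{Lemma 1}}

For (a), use $-\log\det(I-M)=\sum_{s\geq1}\Tr(M^s)/s$ and $|\Tr(M^s)|\leq mN\norm M^s$.

For (b), diagonalizing $B$ gives the first equality, and also $\Expect_\Q[S^2]=\frac12\Tr(B^2)$ because $\Tr B=0$. Now apply (a) with $M=tB$. The error is $O(N|t|^3)=O(n^{1/2}\log^{3/2}n)=o(\Delta)$. \qed

\subsection{Proof of~\texorpdfstring{\Cref{lem:perm}}{Lemma 3}}

(a) A fixed edge is either a pair of fixed points or a $2$-cycle. So $\FixE(\gamma)=\binom d2+c$, where $d=\fix(\gamma)$ and $c$ is the number of $2$-cycles. The first bound follows from $\binom d2\leq N(d/n)^2$ and $c\leq n/2$. The same formula shows that $\FixE(\gamma)\leq\cyc(\gamma)^2$. Apply this to $\gamma^2$, which fixes every edge that $\gamma$ fixes and has at most $2\cyc(\gamma)$ cycles.

(b) The number of sets $U\subset[n]$ with $\gamma(U)=U$ is $2^{\cyc(\gamma)}$. A given set of size $j$ has this property with probability $1/\binom nj$, so each size $j=0,\ldots,n$ contributes $1$ to the expectation. Next, $\lambda^{\fix(\gamma)}$ is the sum of $(\lambda-1)^{|U|}$ over the sets $U$ that $\gamma$ fixes pointwise. Therefore
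\[
    \Expect\,\lambda^{\fix(\gamma)}=\sum_{j=0}^n(\lambda-1)^j\binom nj\frac{(n-j)!}{n!}
    =\sum_{j=0}^n\frac{(\lambda-1)^j}{j!}\leq e^\lambda .
\]
This proves the lemma. \qed

\section{On the second-order term}\label{app:second-order}

This appendix proves \cref{thm:second}. For achievability, repeat \cref{sec:achievability} with $\rho_0^2=\frac8m\cdot\frac{\log n-1+\eps}{n-1}$. Then $\kappa_0=(m-1)n(\log n-1+\eps)$, and the right-hand side of~\eqref{eq:typeI} is $e^{-(m-1)\eps n+O(\Delta)}=o(1)$.

For the converse, only the choice of $p$ and the bound on $\Expect H^p$ change. Put
\[
    p=1+\frac\eps{2\log n},\qquad
    b=\log n-1-\frac\eps2,\qquad
    G(d)=bn\,\frac{2x^2}{1+x^2}\quad\text{with }x=\frac dn .
\]
The hypothesis gives $ph\leq\frac2m\,bn$. By the first inequality of \cref{lem:fixed} and by~\eqref{eq:stars},
\[
    \Expect H^p\leq e^{O(\Delta)}\Big(\Expect\,e^{G(\fix(\gamma))}\Big)^{m-1}.
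\]
If $d\leq n^{3/4}$, then $G(d)\leq2\sqrt n\log n=o(\Delta)$. If $d>n^{3/4}$, a union bound over sets of $d$ fixed points gives $\Prob(\fix(\gamma)=d)\leq1/d!\leq(e/d)^d$, and
\[
    G(d)+d\log\frac ed=-d\,\Big[\,b\,\frac{(1-x)^2}{1+x^2}+\log x+\frac\eps2\,\Big].
\]
For large $n$ the bracket is nonnegative in each of three ranges:
\begin{itemize}
\item for $n^{-1/4}<x\leq1/4$, because its first term is at least $b/2$ while $\log x\geq-\frac14\log n$;
\item for $1/4<x<e^{-\eps/2}$, because its first term tends to infinity uniformly;
\item for $x\geq e^{-\eps/2}$, because $\log x+\eps/2\geq0$.
\end{itemize}
Hence $\Expect\,e^{G(\fix(\gamma))}\leq e^{o(\Delta)}+n$, and so $\Expect H^p\leq e^{O(\Delta)}$. The right-hand side of~\eqref{eq:holder} is then at most $\exp\{O(\Delta)-\Omega(n/\log^4n)\}=o(1)$. Since~\eqref{eq:few} still holds, \eqref{eq:goal} follows. \qed

\end{document}
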